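\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\pn}{pn}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\Exc}{\mathcal K}

\title{\Large\bfseries A short proof of Gallai's path decomposition conjecture\\[2pt]
for $K_5$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Liu, and Hong recently showed that, apart from $K_3$ and $K_5-e$,
a connected $K_5$-minor-free graph of order $n$ decomposes into at most
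$\floor{n/2}$ paths. Their argument rests on the planar configurations of
Blanch\'e, Bonamy, and Bonichon, in which two paths pay for four vertices
of degree five. We give a short proof that needs none of these
configurations. One end of a single path suffices to remove a suitable
vertex of degree five, and only three cases arise. Wagner's theorem and
Euler's formula supply two vertices that can be treated independently by
the two ends. The planar theorem follows as a special case.
\end{abstract}
\noindent\textbf{Keywords:} path decomposition; Gallai's conjecture;
$K_5$-minor-free graph; planar graph; reducing path.

\section{Introduction}\label{sec:intro}
Graphs in this paper are finite and have no loops or parallel edges.
The \emph{path number} $\pn(G)$ is the smallest number of paths into which
the edges of $G$ can be partitioned. A conjecture of Gallai, recorded by
Lov\'asz~\cite{Lovasz}, asserts that $\pn(G)\le\ceil{|V(G)|/2}$ whenever
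$G$ is connected.

Our aim is a short proof of the following theorem of Zhang, Liu, and
Hong~\cite{ZLH}.
\begin{theorem}\label{thm:main}
Every connected $K_5$-minor-free graph $G$ other than $K_3$ and $K_5-e$
satisfies
\[
 \pn(G)\le\floor{|V(G)|/2}.
\]
\end{theorem}
The two excluded graphs have too many edges to meet this bound.

The same bound, with the same exceptions, was obtained earlier for
treewidth at most three by Botler, Sambinelli, Coelho, and
Lee~\cite{BSCL}, and for planar graphs by Blanch\'e, Bonamy, and
Bonichon~\cite{BBB}. The main difficulty in the planar case lies in the
vertices of degree five. In~\cite{BBB}, four of them are joined by a
subdivision that decomposes into two paths, and a long case analysis deals
with their remaining edges. The proof in~\cite{ZLH} runs this analysis
inside a planar part of the graph and transfers each configuration back.

We use one path and two vertices throughout. The new ingredient is a rule
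that removes a vertex of degree three at no cost, under a condition on its
neighbors (rule (R3) in Section~\ref{sec:remove}). In
Section~\ref{sec:low} we show that a smallest counterexample cannot have
two vertices of degree at most four. In Section~\ref{sec:five} we route the
end of a path through a vertex of degree five so that the new rule applies.
Section~\ref{sec:structure} finds two vertices far enough apart for the two
ends not to interfere, and Section~\ref{sec:proof} concludes. Beyond basic
facts on planar graphs, the only result used without proof is Wagner's
structure theorem.

Several steps have earlier sources. Paying for two vertices with one path
is the method of~\cite{BSCL}, which is also the source of
Lemma~\ref{lem:cycle}. One of the two exchanges in Lemma~\ref{lem:remove}
is the rotation of Lov\'asz~\cite{Lovasz}. Lemma~\ref{lem:low} is
\cite[Lemma~2.1]{ZLH}, and its planar version is in~\cite{BBB}. Many of the
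paths in our proof of it come from these two papers, and its last step
follows \cite[Lemmas~2.6 and~2.7]{ZLH}. The choice of an innermost planar
part resembles \cite[Lemma~3.1]{ZLH}, and the count of corners in
Lemma~\ref{lem:planar} goes back to Lebesgue~\cite{Lebesgue}.

\subsection{Notation}
A vertex is \emph{odd} or \emph{even} according to its degree. In any path
decomposition, some path ends at each odd vertex. We write $a\sim b$ for
adjacency, $N[v]$ for $N(v)\cup\{v\}$, and $N(X)$ for the set of neighbors
of $X$ outside $X$. The part of a path $P$ from $a$ to $b$ is $aPb$, and
juxtaposition denotes concatenation. A \emph{chord} of a cycle is an edge
outside the cycle with both ends on it.

Put $\Exc=\{K_3,K_5-e\}$. A \emph{smallest counterexample} is a graph $G$
for which Theorem~\ref{thm:main} fails and whose order $n$ is minimum.

\section{Removing two vertices with one path}\label{sec:remove}

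\subsection{Removable vertices}
A vertex $v$ of a graph $J$ is \emph{removable} if one of the following
holds in $J$.
\begin{enumerate}[label=(R\arabic*),start=0,leftmargin=3em,itemsep=2pt]
\item $N(v)=\varnothing$.
\item $N(v)=\{a\}$, and $a$ is even.
\item $N(v)=\{b,c\}$, and $b\not\sim c$.
\item $N(v)=\{a,b,c\}$, where $a$ is even, $a\sim c$, and $b\not\sim c$.
Moreover, either $c$ is odd, or $a\sim b$ and $d(a)\ge6$.
\end{enumerate}
Put $J_v=J-v$ for (R0) and (R1), and $J_v=J-v+bc$ for (R2) and (R3). In
every case $J_v$ is a simple minor of $J$. The inequality $d(a)\ge6$ serves
only to keep (R3) away from the graphs in $\Exc$.

\begin{lemma}\label{lem:remove}
If $v$ is removable in $J$, then $\pn(J)\le\pn(J_v)$.
\end{lemma}
\begin{proof}
Fix a path decomposition of $J_v$. There is nothing to do for (R0). For
(R1), the vertex $a$ is odd in $J_v$, and we extend a path ending at $a$ by
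$av$. For (R2), we replace $bc$ by $bvc$.

For (R3), let $R$ be the path containing $bc$. Again $a$ is odd in $J_v$.
If a path other than $R$ ends at $a$, extend it by $av$ and replace $bc$ by
$bvc$ in $R$. Otherwise $R$ starts at $a$. Write
\[
 R=aRy\,zRs,\qquad \{y,z\}=\{b,c\}.
\]
If $a\sim z$, then the edge $az$ lies on a path other than $R$. Replace
$az$ by $avz$ in that path, and replace $R$ by $v\,yRa\,zRs$.

If $a\not\sim z$, then $z=b$, $y=c$, and $c$ is odd in both $J$ and $J_v$.
Since $c$ is internal on $R$, another path ends at $c$. Extend it by $cv$,
and replace $R$ by $cRa\,v\,bRs$.
\end{proof}

\subsection{A path and a short cycle}
The next statement is \cite[Lemma~2.3(ii)]{BSCL}. We include a proof for
completeness.
\begin{lemma}\label{lem:cycle}
Let $C$ be a cycle of length at most five. Let $P$ be a path that meets
$C$, is edge-disjoint from $C$, and contains at most three chords of $C$.
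Then $P\cup C$ decomposes into two paths.
\end{lemma}
\begin{proof}
Direct $P$ from its end $r$ to its end $s$. Let $z$ be its first vertex on
$C$, and let $y$ be a neighbor of $z$ on $C$. If $y\notin V(P)$, then
$y\,zPs$ and the remaining edges form two paths. If the predecessor $w$ of
$y$ on $P$ is outside $C$, then so do $wPz\,yPs$ and the remaining edges.
Hence we may assume that $P$ enters both neighbors of $z$ on $C$ along
chords. By symmetry, $P$ leaves both neighbors of its last vertex $z'$ on
$C$ along chords.

A triangle has no chord, and in a $4$-cycle each neighbor of $z$ would
precede the other. Thus $C=c_0c_1c_2c_3c_4c_0$, and we may take $z=c_0$ and
$z'\in\{c_1,c_2\}$. If $z'=c_1$, then $c_2$ is followed by $c_4$. Up to
symmetry, $zPz'$ is then as in one of the first two rows below. If
$z'=c_2$, then $P$ contains $c_3c_1c_4$, as in the third row.
\[
\begin{array}{l|ll}
 zPz'&\multicolumn{2}{c}{\text{two paths}}\\ \hline
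 c_0c_2c_4c_1&rPc_0c_2c_1c_4c_3&sPc_1c_0c_4c_2c_3\\
 c_0c_2c_4Pc_3c_1&rPc_0c_4c_2c_1c_3Pm&sPc_1c_0c_2c_3c_4Pm\\
 c_0Pc_3c_1c_4Pc_2&rPc_0c_1c_4Pc_2c_3Pm&sPc_2c_1c_3c_4c_0Pm
\end{array}
\]
In the second row, $m$ is an internal vertex of $c_4Pc_3$. In the third,
$c_0Pc_3$ and $c_4Pc_2$ are not both chords. By symmetry the former has an
internal vertex, which we take as $m$.
\end{proof}

\subsection{Reducing paths}
Let $F$ be a nontrivial path in $G$. From now on, $J$ denotes the spanning
subgraph $G-E(F)$. Only the two ends of $F$ have different parities in $G$
and $J$. We call $F$ \emph{reducing} if there are vertices $u,v$ such that
$u$ is removable in $J$ and $v$ is removable in $J_u$.

Passing from $J$ to $J_u$ changes only the degree of the neighbor $a$ of
$u$ and the adjacency of its neighbors $b,c$. This gives a convenient test.
\begin{enumerate}[label=$(\ast)$,leftmargin=3em]
\item Suppose that $u,v$ are nonadjacent in $J$ and both are removable in
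$J$. Then $F$ is reducing if $N_J(u)\cap N_J(v)=\varnothing$, or if
$N_J(u)$ and $N_J(v)$ are distinct sets of size at most two.
\end{enumerate}

\begin{proposition}\label{prop:reduce}
A smallest counterexample has no reducing path.
\end{proposition}
\begin{proof}
Suppose that $F$ is reducing, and put $H=(J_u)_v$. This is a minor of $G$
of order $n-2$. We recover $J$ from $H$ by putting back $v$ and then $u$.
At each step, the neighbors of the new vertex are nonisolated vertices of
a single component. So each component $K$ of $H$ grows into a component
$K^*$ of $J$, and any other component of $J$ is an isolated vertex.

We claim that $K^*$ decomposes into at most $\floor{|V(K)|/2}$ members,
all of them paths except possibly for one cycle of length at most five.
For $K\notin\Exc$, this follows from minimality and Lemma~\ref{lem:remove}.

Let $K\in\Exc$. Then $K$ has maximum degree at most four and no two
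adjacent odd vertices. These properties persist when an edge is subdivided
or a leaf is attached to an odd vertex, and they rule out a step of type
(R3). Thus $K^*$ arises from $K$ by at most two subdivisions or leaf
attachments. If $K=K_3$, then $K^*$ is a cycle of length at most five. If
$K=K_5-pq$, split it into a path $pxyzq$ and the cycle $pyqxzp$. When no
edge of $K$ is subdivided, the steps merely lengthen the path. Otherwise we
may assume that the first step subdivides an edge of $K$ and, by symmetry,
that this edge is on the path. Lemma~\ref{lem:cycle} now gives two paths,
and Lemma~\ref{lem:remove} handles the other step. This proves the claim.

Adding $F$, we obtain a decomposition of $G$ into at most
$\floor{(n-2)/2}+1=\floor{n/2}$ members. Its cycles are pairwise
vertex-disjoint and have length at most five. Apply Lemma~\ref{lem:cycle}
to a path and a cycle for as long as possible. Since $G$ is a
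counterexample, some cycle $C$ survives. Since $G$ is connected, some path
meets $C$, and every such path contains four chords of $C$. Hence $C$ has
length five and exactly one path meets it.

It follows that $G[V(C)]=K_5-pq$, where $p,q$ are the ends of the subpath
formed by the four chords. The only edges leaving $V(C)$ are at most one at
$p$ and at most one at $q$. There is at least one, as $G\notin\Exc$. Each is
a cut edge, because a $p$--$q$ path outside $V(C)$ would complete a $K_5$
minor. Contracting $V(C)$ to a vertex therefore gives a connected minor
$G'\notin\Exc$ of order $n-4$. The graph $G-E(C)$ is a subdivision of $G'$,
and $C$ splits into two paths. So $\pn(G)\le\pn(G')+2\le\floor{n/2}$, a
contradiction.
\end{proof}

\section{Vertices of degree at most four}\label{sec:low}
This section is devoted to the following statement.
\begin{lemma}\label{lem:low}
In a smallest counterexample, at most one vertex has degree at most four.
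\end{lemma}

\subsection{One end of the path}
\begin{lemma}\label{lem:tail}
Let $d_G(v)\le4$, let $x\in N(v)$, and put $B=N(v)\setminus\{x\}$. There is
a path $T_v$ that starts at $v$, continues in $B$, and has the following
property. If a path $F$ starts outside $B$ and ends with $xT_v$, then $v$
is removable in $J$ and $d_J(v)\le2$.
\end{lemma}
\begin{proof}
Up to naming the vertices of $B$, the table covers all cases.
\begin{center}\small
\begin{tabular}{llll}
\toprule
$B$&Condition in $G$&$T_v$&$N_J(v)$\\ \midrule
$\varnothing$&&$v$&$\varnothing$\\
$\{a\}$&&$va$&$\varnothing$\\
$\{a,b\}$&$a\not\sim b$&$v$&$\{a,b\}$\\
$\{a,b\}$&$a\sim b$, $a$ even&$vb$&$\{a\}$\\
$\{a,b\}$&$a\sim b$, $a$ odd&$vba$&$\{a\}$\\
$\{a,b,c\}$&$b\not\sim c$&$va$&$\{b,c\}$\\
$\{a,b,c\}$&$B$ is a clique&$vabc$&$\{b,c\}$\\ \bottomrule
\end{tabular}
\end{center}
Each row satisfies (R0), (R1), or (R2).
\end{proof}

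For the rest of the section, $G$ is a smallest counterexample, $u,v$ are
any two of its vertices of degree at most four, and $Q$ is any shortest
$u$--$v$ path. Put
\[
 A=N(u)\setminus V(Q),\qquad B=N(v)\setminus V(Q).
\]
Then $|A|=d(u)-1$ and $|B|=d(v)-1$. Each time we exhibit a reducing path,
we contradict Proposition~\ref{prop:reduce}. Unless stated otherwise, the
path is reducing by $(\ast)$.

\begin{lemma}\label{lem:meet}
The sets $A$ and $B$ meet, so $Q$ has length at most two. If
$A\cap B=\{c\}$, then $c$ is adjacent to every other vertex of $A\cup B$.
\end{lemma}
\begin{proof}
If $A\cap B=\varnothing$, extend $Q$ by the paths $T_u$ and $T_v$ of
Lemma~\ref{lem:tail}. The result is reducing.

Let $A\cap B=\{c\}$, and suppose by symmetry that $b\in B\setminus\{c\}$ is
not adjacent to $c$. Extend $Q$ at $u$ by $T_u$. Extend it at $v$ to the
third vertex of $B$, if there is one. Then $N_J(v)=\{b,c\}$ and
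$N_J(u)\subseteq A$. Since $b\notin A$, this path is reducing.
\end{proof}

\subsection{Degrees other than three and three}
\begin{lemma}\label{lem:other}
Both $u$ and $v$ have degree three.
\end{lemma}
\begin{proof}
Assume that $|A|\le|B|$. First let $A=B=\{c\}$. If $c$ is odd, take
$F=c\,uQv$. If $c$ is even and $d(c)\ge4$, take $F=y\,c\,uQv$ for a
neighbor $y\notin V(Q)$ of $c$. In both cases $u$ satisfies (R0) and $v$
satisfies (R1). If $d(c)=2$, then $u\not\sim v$, since $G\ne K_3$. Now
$u,c$ are adjacent and have no common neighbor, contrary to
Lemma~\ref{lem:meet} for this pair.

Unless $|A|=|B|=2$, one of the following rows applies. Distinct letters
denote distinct vertices, and a vertex in square brackets is omitted if it
does not exist.
\begin{center}\small
\begin{tabular}{llllll}
\toprule
$A$&$B$&Condition&$F$&$N_J(u)$&$N_J(v)$\\ \midrule
$c$&$b,c,[d]$&&$bc\,uQv\,[d]$&$\varnothing$&$b,c$\\ \midrule
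$a,c,[x]$&$b,c,d$&$b\not\sim d$&$[x]\,uQv\,ca$&$a,c$&$b,d$\\
&&$b\sim d$&$[x]\,uQv\,dbca$&$a,c$&$b,c$\\ \midrule
$a,c,[x]$&$a,c,d$&$a\not\sim c$, $a\not\sim d$&$[x]\,uQv\,c$&$a,c$&$a,d$\\
&&$a\not\sim c$, $a\sim d$, $c\sim d$&$[x]\,uQv\,cda$&$a,c$&$a,d$\\
&&$a\sim c$, $a\not\sim d$&$[x]\,uQv\,ca$&$a,c$&$a,d$\\
&&$a\sim c$, $a\sim d$&$[x]\,uQv\,cad$&$a,c$&$a,d$\\ \midrule
$a,b,c$&$a,b,c$&$b\not\sim c$, $a\not\sim c$&$a\,uQv\,b$&$b,c$&$a,c$\\
&&$b\not\sim c$, $a\sim c$&$ca\,uQv\,b$&$b,c$&$a,c$\\ \bottomrule
\end{tabular}
\end{center}
In the first two blocks, Lemma~\ref{lem:meet} provides the edges at $c$. In
the third block, interchange $a$ and $c$ if necessary. In the last block,
$A$ is not a clique, since contracting $Q$ to an edge would then give a
$K_5$. In every row, each pair in the last two columns is a nonedge of $G$
or an edge of $F$. Hence $F$ is reducing.
\end{proof}

\subsection{Two vertices of degree three}
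\begin{proof}[Proof of Lemma~\ref{lem:low}]
By Lemmas~\ref{lem:meet} and~\ref{lem:other}, we may write $A=\{a,c\}$ and
$B=\{b,c\}$, where possibly $a=b$. We first show that
\begin{equation}\label{eq:adjacent}
 c\sim a\quad\text{and}\quad c\sim b.
\end{equation}
For $a\ne b$, this is Lemma~\ref{lem:meet}. Suppose that $a=b$ and
$a\not\sim c$. If one of $a,c$ is even, say $c$, then $uQv\,a$ is reducing.
If both are odd, then $c\,uQv\,a$ is reducing. This proves
\eqref{eq:adjacent}.

\smallskip
\emph{Case 1: $Q=uv$.}
Take $F=ucav$ if $a=b$, take $F=ucabv$ if $a\sim b$, and take $F=ucv$
otherwise. In $J$, the neighbors $a,v$ of $u$ are nonadjacent. In $J_u$,
the neighbors of $v$ are $a,c$ for the first two choices and $a,b$ for the
third, and they are nonadjacent as well. So $F$ is reducing by definition.

\smallskip
\emph{Case 2: $Q=udv$.}
Applying \eqref{eq:adjacent} to the shortest path $ucv$ gives $d\sim a$ and
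$d\sim b$. If $a=b$, then $ucadv$ is reducing, as it leaves the
neighborhoods $\{a,d\}$ and $\{a,c\}$. Hence $a\ne b$. If $c$ is even, then
$udvbca$ is reducing, as it leaves $\{a,c\}$ and $\{c\}$. By symmetry, both
$c$ and $d$ are odd. If $G-\{u,v,c,d\}$ has an $a$--$b$ path $T$, then
$du\,aTb\,vc$ is reducing, as it leaves $\{c\}$ and $\{d\}$.

So there is no such $T$, and the component $D$ of $G-\{c,d\}$ containing
$u,a$ avoids $v,b$. Put $H=G-\{u,v\}+ab$. Both $G[D\cup\{c,d\}]+cd$ and
$G-D+cd$ are minors of $G$. Rename $u$ as $b$ in the first and $v$ as $a$
in the second. The two graphs then meet exactly in the clique
$\{a,b,c,d\}$, and their union contains $H$. A $K_5$ minor of the union
would restrict to one of them, namely the one containing the branch sets
that avoid the clique. Thus $H$ is $K_5$-minor-free.

The graph $H$ is connected, and $c,d$ are odd in it. It is not $K_5-e$,
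since the fifth vertex would then be adjacent to both $a$ and $b$. Hence
$H\notin\Exc$, and $H$ decomposes into at most $\floor{n/2}-1$ paths.

Delete $ab$ from its path. This leaves disjoint, possibly trivial, paths
$R_a$ and $R_b$ ending at $a$ and $b$. If $d\notin V(R_a)$ and
$c\notin V(R_b)$, extend them to $R_a\,udv$ and $R_b\,vcu$. The same works
with $c,d$ interchanged. Otherwise $c$ and $d$ lie on the same piece, say
$R_a$. Use $R_a\,u$ and $R_b\,vcud$. The path of $H$ that ended at the odd
vertex $d$ is either unchanged or has become $R_a\,u$. It avoids $v$, so we
can extend it by $dv$. In all cases $\pn(G)\le\floor{n/2}$, a
contradiction.
\end{proof}

\section{Vertices of degree five}\label{sec:five}
A \emph{hub} of $G$ is a vertex $v$ of degree five such that all its
neighbors have degree at least five and can be ordered $x_1,\dots,x_5$ with
\[
 x_i\sim x_{i+1}\quad(1\le i\le4),\qquad
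 x_i\not\sim x_{i+2}\quad(1\le i\le3).
\]
The next lemma is the counterpart of Lemma~\ref{lem:tail} for hubs.

\begin{lemma}\label{lem:hub}
Let $v$ be a hub and let $x\in N(v)$. There is a path $T$ in $G[N[v]]$ that
starts at $x$ and has the following property. If a path $F$ starts outside
$N[v]$, ends with $T$, and has no other vertex in $N[v]$, then $v$ is
removable in $J$.
\end{lemma}
\begin{proof}
Reversing the order if necessary, assume that $x$ lies on $L=x_1x_2x_3$.
Choose $T$ as follows; see Figure~\ref{fig:hub}.
\begin{center}
\begin{tabular}{lll}
\toprule
Parities in $G$&$T$&$(a,b,c)$\\ \midrule
$x_4$ even&$xLx_2\,v\,x_1$, or $x_1vx_2$ if $x=x_1$&$(x_4,x_3,x_5)$\\
$x_4$ odd, $x_3$ even&$xLx_1\,v\,x_5$&$(x_3,x_2,x_4)$\\
$x_4$ odd, $x_3$ odd&$xLx_2\,v\,x_5x_4$&$(x_4,x_1,x_3)$\\ \bottomrule
\end{tabular}
\end{center}
In each row $N_J(v)=\{a,b,c\}$, the edge $ac$ belongs to $J$, and
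$b\not\sim c$. Within $N[v]$, only the last vertex of $T$ changes parity,
so $a$ is even in $J$. In the last two rows, $c$ is odd in $J$. In the
first row, $F$ avoids $a$, so $ab\in E(J)$ and $d_J(a)=d_G(a)\ge6$. Thus
(R3) holds.
\end{proof}

\begin{figure}[htbp]
\centering
\newcommand{\fanedges}{%
 \coordinate(v)at(0,0);
 \foreach \i/\t in {1/180,2/135,3/90,4/45,5/0}{
  \coordinate(x\i)at(\t:1.4);\draw[black!55](v)--(x\i);}
 \draw[black!55](x1)--(x2)--(x3)--(x4)--(x5);}
\newcommand{\fanvertices}{%
 \fill(v)circle(2pt);\node[below]at(v){$v$};
 \foreach \i/\t in {1/180,2/135,3/76,4/45,5/0}{
  \fill(x\i)circle(2pt);\node at(\t:1.76){$x_{\i}$};}}
\begin{tikzpicture}[scale=.95]
\begin{scope}
 \fanedges
 \draw[line width=1.8pt](0,2.1)--(x3)--(x2)--(v)--(x1);
 \fanvertices
 \node at(0,-.85){\small $x_4$ even};
\end{scope}
\begin{scope}[xshift=5cm]
 \fanedges
 \draw[line width=1.8pt](0,2.1)--(x3)--(x2)--(x1)--(v)--(x5);
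 \fanvertices
 \node at(0,-.85){\small $x_4$ odd, $x_3$ even};
\end{scope}
\begin{scope}[xshift=10cm]
 \fanedges
 \draw[line width=1.8pt](0,2.1)--(x3)--(x2)--(v)--(x5)--(x4);
 \fanvertices
 \node at(0,-.85){\small $x_4$ odd, $x_3$ odd};
\end{scope}
\end{tikzpicture}
\caption{The three ways to end $F$ (bold) at a hub, drawn for $x=x_3$.}
\label{fig:hub}
\end{figure}

\begin{proposition}\label{prop:far}
Let $v$ be a hub of a connected graph $G$, and let $u$ be a hub or a vertex
of degree at most four. If $N[u]\cap N[v]=\varnothing$, then $G$ has a
reducing path.
\end{proposition}
\begin{proof}
A shortest path from $N[u]$ to $N[v]$ meets these sets only at its ends,
which lie in $N(u)$ and $N(v)$. Extend it inside $N[v]$ by
Lemma~\ref{lem:hub}. Extend it inside $N[u]$ by Lemma~\ref{lem:hub} or
Lemma~\ref{lem:tail}. The resulting path is reducing by $(\ast)$.
\end{proof}

\section{Finding two distant vertices}\label{sec:structure}

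\subsection{Counting corners in a planar graph}
\begin{lemma}\label{lem:planar}
Let $P$ be a planar graph. Let $X$ be a set of at least two vertices, each
of degree at least five, such that $P[X]$ is connected. Suppose that
$B=N(X)$ has at most five vertices, and that any two of them are joined by
a path with no internal vertex in $X\cup B$. Then some vertex $v$ of degree
five has $N[v]\subseteq X$, and $P[N(v)]$ has a Hamilton path.
\end{lemma}
\begin{proof}
In a plane drawing of $P$, the set $B$ lies in one face of $P[X]$. Take
this as the outer face. Each $x\in X$ has one corner in $P[X]$ for each of
its neighbors in $X$. Let $t(x)$, $q(x)$, and $o(x)$ count its corners in
inner triangular faces, in other inner faces, and in the outer face. Let
$j(x)$ count its neighbors in $B$, and put
\[
 \kappa(x)=6-t(x)-\tfrac32q(x)-3o(x).
\]
The graph $P[X]$ has $\sum(t+q+o)/2$ edges and at most $\sum(t/3+q/4)$
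inner faces. Euler's formula therefore gives
\begin{equation}\label{eq:euler}
 \sum_{x\in X}\kappa(x)\ge6.
\end{equation}

Contract a spanning tree of $P[X]$, and consider the cyclic order of the
edges from the new vertex to $B$. The edges to any one $b\in B$ are
consecutive. Otherwise two of them would form a closed curve separating two
other vertices of $B$, although these are joined by a path avoiding
$X\cup\{b\}$. So the end in $B$ changes at most five times in the cyclic
order. An outer corner containing $k$ of these edges accounts for at least
$k-1$ changes, since $P$ is simple. Hence
\[
 \sum_{x\in X}\bigl(j(x)-o(x)\bigr)\le5.
\]
If $o(x)=0$, then $j(x)=0$. If $o(x)\ge1$, then $t+q+o+j\ge5$ at $x$ gives
\[
 \kappa(x)\le1+j(x)-2o(x)\le j(x)-o(x).
\]
Thus the vertices with $o(x)\ge1$ contribute at most five to
\eqref{eq:euler}, and some $v$ has $o(v)=0$ and $\kappa(v)>0$. Now
$N[v]\subseteq X$, $t(v)+q(v)\ge5$, and $t(v)+\frac32q(v)<6$. It follows
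that $d(v)=5$ and $t(v)\ge4$. Four triangular faces at $v$ give the
Hamilton path.
\end{proof}

\subsection{Choosing the two vertices}
Wagner's theorem~\cite{Wagner} (see \cite[Theorem~7.3.4]{Diestel}) states
that every edge-maximal $K_5$-minor-free graph on at least four vertices
can be built from plane triangulations and copies of the cubic Wagner graph
by repeatedly pasting along triangles and edges. By a \emph{clique cut} we
mean a clique of at most three vertices, possibly empty, whose deletion
leaves a disconnected graph.

\begin{theorem}\label{thm:structure}
Let $G$ be a connected $K_5$-minor-free graph of order $n\ge2$ in which at
most one vertex has degree at most four. Then $G$ has a hub $v$ and a
vertex $u$ such that $N[u]\cap N[v]=\varnothing$, where $u$ is a hub or has
degree at most four.
\end{theorem}
\begin{proof}
Add edges to $G$ to obtain an edge-maximal $K_5$-minor-free graph $G^+$.
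Suppose that an induced subgraph $P$ of $G^+$ has no clique cut and has a
vertex of degree at least five. Then $P$ lies on one side of each pasting
in Wagner's theorem, so it is planar. It also contains no $K_4$, since a
fifth vertex would be separated from a vertex of the $K_4$ by a triangle.
The absence of $K_4$ gives the nonadjacencies required of a hub. Hence
Lemma~\ref{lem:planar} produces a hub in each application below.

\smallskip
\emph{Case 1: $G^+$ has no clique cut.}
Then $G$ is planar and contains no $K_4$. Let $u$ have minimum degree. Thus
$d(u)\le5$, and all other degrees are at least five. From
$5(n-1)+d(u)\le6n-12$ we see that $G-N[u]$ has at least six vertices. An
isolated vertex of $G-N[u]$ is adjacent to five neighbors of $u$, and two
such vertices would give a $K_{3,3}$. So $G-N[u]$ has a component $X$ with
at least two vertices. Any two vertices of $N(X)$ are joined through $u$.
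Lemma~\ref{lem:planar} gives a hub $v$ with $N[v]\subseteq X$. If
$d(u)\le4$, we are done. Otherwise $v$ also has minimum degree, and
repeating the argument with $v$ in place of $u$ gives a second hub.

\smallskip
\emph{Case 2: $G^+$ has a clique cut.}
Let $D$ be a component left by its deletion. We claim that if all vertices
of $D$ have degree at least five in $G$, then $G$ has a hub $v$ with
$N_G[v]\subseteq D$.

Choose a minimal nonempty set $Y\subseteq D$ for which $S=N_{G^+}(Y)$ is a
clique of at most three vertices. Put $P=G^+[Y\cup S]$. Suppose that $P$
has a clique cut $Z$. Since $S$ is a clique, some component $Y'$ of $P-Z$
avoids $S$. Then $Y'\subseteq Y$ and $N_{G^+}(Y')\subseteq Z$, so $Y'=Y$ by
minimality. This forces $S\subseteq Z$ and makes $P-Z$ connected, a
contradiction. Hence $P$ is planar and contains no $K_4$.

Let $X$ be a component of $G[Y]$. It has at least two vertices, as
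$|S|\le3$. Apply Lemma~\ref{lem:planar} to $X$ in the subgraph of $P$
obtained from $G[Y\cup S]$ by making $S$ a clique. This proves the claim.

Finally, take two components $D_1,D_2$ left by the clique cut, where $D_2$
has no vertex of degree at most four in $G$. The claim gives a hub $v$ with
$N_G[v]\subseteq D_2$. It also shows that $D_1$ contains a hub or a vertex
of degree at most four. Take this vertex as $u$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a smallest counterexample. Clearly $n\ge2$. By
Lemma~\ref{lem:low}, Theorem~\ref{thm:structure} applies to $G$.
Proposition~\ref{prop:far} then gives a reducing path, contrary to
Proposition~\ref{prop:reduce}.
\end{proof}

\begin{corollary}
Gallai's conjecture holds for $K_5$-minor-free graphs, and in particular
for planar graphs.
\end{corollary}
\begin{proof}
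Only the two graphs in $\Exc$ remain. A cycle splits into two paths, and
$K_5-e$ is the edge-disjoint union of a path and a cycle. Hence
$\pn(K_3)\le2$ and $\pn(K_5-e)\le3$.
\end{proof}

\end{document}
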